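\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\HT}{\overline{\rm HT}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\chs}{W^{ch\text{-}s}(\C)}
\newcommand{\chu}{W^{ch\text{-}u}(\C)}

\begin{document}

\title[Partial hyperbolicity far from tangencies]{A short proof of partial hyperbolicity far from homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

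\begin{abstract}
Crovisier, Sambarino and Yang proved that the diffeomorphisms which are partially hyperbolic or have a homoclinic tangency are $C^1$-dense. We give a shorter proof, which treats all chain-recurrence classes at once and does not use central models.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partial hyperbolicity versus tangencies}
Let $M$ be a compact Riemannian manifold without boundary, of dimension $d$. The dynamics of $f\in\diff^1(M)$ can be cut into finitely many pieces by a \emph{filtration}, that is, by open sets $\emptyset=U_0\subset U_1\subset\dots\subset U_s=M$ with $f(\overline{U_i})\subset U_i$. The pieces are the maximal invariant sets of the $U_i\setminus U_{i-1}$. When all of them are hyperbolic the dynamics is well understood, but such systems are in general not dense. One therefore allows some non-hyperbolic directions.

An invariant splitting $E\oplus F$ over an invariant set is \emph{$N$-dominated} if $\|Df^Nu\|\le\frac12\|Df^Nv\|$ for all unit vectors $u\in E_x$, $v\in F_x$. A splitting $E_1\oplus\dots\oplus E_l$ is \emph{dominated} if each $(E_1\oplus\dots\oplus E_i)\oplus(E_{i+1}\oplus\dots\oplus E_l)$ is $N$-dominated for some $N$.

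\begin{defi}
A compact invariant set is \emph{partially hyperbolic} if it has a dominated splitting
$$E^s\oplus E^c_1\oplus\dots\oplus E^c_k\oplus E^u$$
where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded and every $E^c_i$ is a line bundle. Here $k\ge0$, and $E^s$, $E^u$ may be trivial. A diffeomorphism is \emph{partially hyperbolic} if all the pieces of some filtration are.
\end{defi}

\begin{defi}
A \emph{homoclinic tangency} is a point where the stable and unstable manifolds of a hyperbolic periodic orbit meet non-transversally. We write $\HT$ for the $C^1$-closure of the set of diffeomorphisms that have one.
\end{defi}

Our purpose is to give a simpler proof of the following theorem of Crovisier, Sambarino and Yang~\cite{CSY}.

\begin{mainthm}
Every $f\in\diff^1(M)$ is a $C^1$-limit of diffeomorphisms with a homoclinic tangency or a $C^1$-limit of partially hyperbolic diffeomorphisms.
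\end{mainthm}

The closest earlier works are the following.
\begin{itemize}
\item[--] Pujals and Sambarino~\cite{PS} settled the case of surfaces.
\item[--] Wen~\cite{W1,W2} obtained uniform dominated splittings over the periodic orbits of any $f\notin\HT$.
\item[--] Crovisier introduced central models in~\cite{C2}. With them he proved the theorem far from heterodimensional cycles~\cite{C3}.
\item[--] The proof in~\cite{CSY} builds on that theory. The part on aperiodic classes is credited there to J.~Yang.
\item[--] Wang~\cite{Wa} gave another proof of the part on homoclinic classes. It follows from a more general theorem, for which he develops several perturbation results that connect orbits asymptotically to a compact set. It does not cover aperiodic classes.
\end{itemize}

\subsection{Precise statement}
Two points are in the same \emph{chain-recurrence class} if each can be joined to the other by pseudo-orbits with arbitrarily small jumps. The union of the classes is denoted by $\cR(f)$. A property is \emph{generic} if it holds on a dense $G_\delta$ set. For generic $f$, a class is either \emph{aperiodic} (it has no periodic point) or it is the homoclinic class of each of its periodic orbits~\cite{BC}. The \emph{index} of a hyperbolic periodic orbit is its stable dimension. We recover the full description of the classes given in \cite[Theorem~1.1]{CSY}.

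\begin{thm}\label{t.classes}
Let $f$ be generic in $\diff^1(M)\setminus\HT$. Every chain-recurrence class $\C$ has a partially hyperbolic splitting $E^s\oplus E^c_1\oplus\dots\oplus E^c_k\oplus E^u$ with the following properties.
\begin{enumerate}
\item If $\C$ is aperiodic, then $k=1$ and all invariant measures on $\C$ have zero central exponent.
\item If $\C$ is a homoclinic class, the smallest index in $\C$ is $\dim E^s$ or $\dim E^s+1$, and the largest is $\dim E^s+k$ or $\dim E^s+k-1$. Along each $E^c_i$, the exponents of the periodic orbits of $\C$ accumulate on $0$.
\end{enumerate}
\end{thm}

The Main Theorem follows by Conley's theory~\cite{Con}. There is a continuous function $h\colon M\to\RR$ which decreases strictly along orbits outside $\cR(f)$, is constant on each class, separates the classes, and maps $\cR(f)$ to a nowhere dense set. The maximal invariant set of $h^{-1}(c)$ is empty or is one class. Partial hyperbolicity passes to the maximal invariant set of a small neighborhood. So, for $f$ as in Theorem~\ref{t.classes}, compactness gives $\eta>0$ such that the maximal invariant set of $h^{-1}([c,c+\eta])$ is partially hyperbolic for every $c$. Choose $c_0<\dots<c_s$ outside $h(\cR(f))$, with gaps less than $\eta$ and $h(M)\subset(c_0,c_s)$. The sets $U_i=\{h<c_i\}$ form the required filtration.

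\subsection{Weak periodic orbits inside a class}
Let $\la_1(\mu)\le\dots\le\la_d(\mu)$ be the Lyapunov exponents of an ergodic measure or of a periodic orbit. Near a non-hyperbolic class one easily finds periodic orbits with an exponent close to $0$. The difficulty is to find them \emph{in} the class, so that their dominated splitting extends to all of it. This is the content of the next result.

\begin{thm}\label{t.key}
Let $f$ be generic in $\diff^1(M)\setminus\HT$ and let $\C$ be a chain-recurrence class which is not a sink. Let $m$ be the least integer such that $\la_m(\mu)\ge0$ for some ergodic measure $\mu$ on $\C$. Then one of the following holds.
\begin{enumerate}
\item For every $\theta>0$ there is a periodic orbit $O\subset\C$ with $\la_m(O)>-\theta$.
\item $\C$ has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^c=1$, and all invariant measures on $\C$ have zero exponent along $E^c$.
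\end{enumerate}
\end{thm}

The proof is organized around a single orbit. If both conclusions fail, we find $w\in\C$ such that the $m$-th direction is neutral in the past of $w$ and contracted in its future. A small central arc through $w$ lies in the stable set of $w$, and we pull it back. If the preimages become short, they produce a central arc which captures weak periodic orbits into $\C$. If they stay long, we iterate short central arcs through periodic points close to $\alpha(w)$. Either these grow, and we obtain a capturing arc again, or they do not, and they lead to a periodic orbit of $\C$ close to $\alpha(w)$.

Central arcs are thus followed only along true orbits. We need neither central models and their classification, nor the shadowing lemma for thin trapped dynamics. Moreover, one first-entry argument (Lemma~\ref{l.w}) replaces three other steps of~\cite{CSY}: the extension of splittings by \cite[Proposition~1.10]{C3}, the choice of a maximal set by Zorn's lemma, and the induction on the dimension. Local homoclinic classes and the Hausdorff approximation theorem of~\cite{C1} are not used either. We do not reprove the local result \cite[Theorem~1.2]{CSY} on general chain-transitive sets, which our argument bypasses.

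Three ideas are borrowed, and are proved below in the form we need. The perturbation in Section~\ref{s.closing} is that of \cite[Section~6]{CSY}, with precedents in~\cite{Y,C3,P}. The selection of points by hyperbolic times follows \cite[Sections~2 and~7]{CSY}; see also~\cite{Wa}. The capture of periodic orbits by a central arc goes back to~\cite{BGW,C2}.
\medskip

\paragraph{\bf Organization of the paper.}
Section~\ref{s.pre} collects the tools and Section~\ref{s.implies} derives Theorem~\ref{t.classes} from Theorem~\ref{t.key}. Section~\ref{s.key} reduces Theorem~\ref{t.key} to two propositions, proved in Sections~\ref{s.closing} and~\ref{s.arcs}.

\section{Preliminary definitions and results}\label{s.pre}

\subsection{General facts}
The \emph{chain-stable set} $\chs$ of a class $\C$ consists of the points that can be joined to $\C$ by pseudo-orbits with arbitrarily small jumps. The \emph{chain-unstable set} $\chu$ is the same set for $f^{-1}$. Both are closed and invariant, and their intersection is $\C$. A point $x$ is in $\chs$ as soon as $\omega(x)$ is, and in $\chu$ as soon as $\alpha(x)$ is. Hence, if the unstable set of $x$ meets the stable set of $x'$, then
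\begin{equation}\label{e.chain}
\begin{aligned}
x\in\chu&\ \Longrightarrow\ \omega(x')\subset\chu,\\
x'\in\chs&\ \Longrightarrow\ \alpha(x)\subset\chs.
\end{aligned}
\end{equation}
Pseudo-orbits between points of $\C$ can be taken inside $\C$, and belonging to the same class is a closed relation~\cite{Con}.

We use freely the basic properties of dominated splittings (see \cite[Appendix~B]{BDV} and \cite[Section~1]{C3}). An $N$-dominated splitting extends continuously to the closure. Domination and uniform contraction persist on the maximal invariant set of a small neighborhood. Dominated splittings of the same set have a common dominated refinement. A continuous invariant bundle over a compact set is uniformly contracted if and only if all ergodic measures have only negative exponents along it.

For a non-ergodic invariant measure, $\la_j(\mu)$ denotes the average of $\la_j$ over the ergodic components. The invariant probability on a periodic orbit $O$ is denoted by $\mu_O$.

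\subsection{Genericity results}

\begin{thm}\label{t.generic}
A generic $f\in\diff^1(M)\setminus\HT$ has the following properties.
\begin{itemize}
\item[(a)] All periodic orbits are hyperbolic (Kupka--Smale).
\item[(b)] If $x,y$ are in the same class, there are forward orbit segments starting arbitrarily close to $x$ and ending arbitrarily close to $y$. A class containing a periodic orbit $O$ is its homoclinic class $H(O)$, the closure of the transverse intersections of $W^s(O)$ and $W^u(O)$ \cite{BC}.
\item[(c)] For any ergodic $\mu$ there are periodic orbits $O_n$ such that $\mu_{O_n}\to\mu$, and $O_n\to\supp\mu$ in the Hausdorff topology \cite{M,ABC}.
\item[(d)] A homoclinic class containing orbits of indices $i<i'$ contains orbits of all the indices in between. For $i<j\le i'$ it contains periodic orbits with $\la_j$ arbitrarily close to $0$ \cite{ABCDW}.
\end{itemize}
\end{thm}

\paragraph{\bf The connecting lemma.}
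We use Hayashi's lemma~\cite{H} in the following local form, see~\cite{BC,C1}.

\begin{thm}\label{t.connecting}
For any $f$ and any $C^1$-neighborhood $\cU$ of $f$ there is $L\ge1$ such that every non-periodic point $z$ has arbitrarily small compact neighborhoods $B_z\subset\widehat B_z$ with the following property. Put $T_z=\bigcup_{i=0}^Lf^i(\widehat B_z)$. Let $g$ be a diffeomorphism equal to $f$ on $T_z$, and consider two $g$-orbit segments, one from a point $p\notin T_z$ to $B_z$ and one from $B_z$ to a point $q\notin T_z$. Then one can modify $g$ inside $T_z$ so as to create an orbit segment from $p$ to $q$, contained in the union of $T_z$ and the two given segments. Starting from $f$, successive modifications of this kind in disjoint sets $T_z$ give a diffeomorphism of $\cU$.
\end{thm}

\subsection{Exponents far from tangencies}
In this subsection $f\notin\HT$ and all periodic orbits are hyperbolic.

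\begin{thm}[Wen \cite{W1,W2}, see {\cite[Corollary~1.1]{C3}}]\label{t.wen}
There are $\delta,\kappa,C>0$ and $N\ge1$ with the following property. Over a periodic orbit $O$ of period $\tau$, let $E\oplus E^c\oplus F$ be the splitting given by the exponents in $(-\infty,-\delta)$, $[-\delta,\delta]$ and $(\delta,\infty)$. Then $\dim E^c\le1$, the splitting is $N$-dominated, and for all $x\in O$
$$\prod_{i=0}^{[\tau/N]-1}\|Df^N|_{E(f^{iN}x)}\|\le Ce^{-\kappa\tau},\qquad
\prod_{i=0}^{[\tau/N]-1}\|Df^{-N}|_{F(f^{-iN}x)}\|\le Ce^{-\kappa\tau}.$$
\end{thm}

We take $\kappa<\delta$, and small enough for the next statement. Its second part is the $C^1$ closing lemma for hyperbolic measures with a dominated splitting.

\begin{prop}[{\cite[Corollary~1.3 and Proposition~1.4]{C3}}]\label{p.measure}
An ergodic measure $\mu$ has at most one exponent in $(-\kappa,\kappa)$. If no exponent vanishes, the class supporting $\mu$ contains periodic orbits $O_n$ with $\mu_{O_n}\to\mu$, whose index is the number of negative exponents of $\mu$.
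\end{prop}

In particular, a class carrying an ergodic measure with $\la_d<0$ is a sink. So the integer $m$ of Theorem~\ref{t.key} exists.

\begin{lemma}\label{l.continuity}
If $\mu_{O_n}\to\mu$ and $|\la_j(\mu)|<\kappa$, then $\la_j(O_n)\to\la_j(\mu)$.
\end{lemma}
\begin{proof}
We may pass to subsequences. There are finitely many orbits of each period, so we may assume that the periods tend to infinity and that the bundles of Theorem~\ref{t.wen} have constant dimensions. The splitting extends continuously to the closure of $\bigcup O_n$, which contains $\supp\mu$. Take logarithms in the first estimate, average over $x\in O_n$ and let $n\to\infty$. This gives $\int\log\|Df^N|_E\|\,d\mu\le-N\kappa$, hence $\la_i(\mu)\le-\kappa$ for $i\le\dim E$. Likewise $\la_i(\mu)\ge\kappa$ for $i>d-\dim F$. Therefore $E^c$ is a line bundle and $j=\dim E+1$. For $\mu$ and for each $\mu_{O_n}$, the exponent $\la_j$ is then the integral of the continuous function $\log\|Df|_{E^c}\|$.
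\end{proof}

\subsection{One-dimensional central bundles}\label{ss.central}
Let $\La$ be a compact invariant set with a dominated splitting $E^s\oplus E^c\oplus F$, where $E^s$ is uniformly contracted, $\dim E^s=m-1$ and $\dim E^c=1$. The bundles $E^s$ and $F$ may be trivial; the corresponding disks below are then points. Put $\varphi=\log\|Df|_{E^c}\|$, so that $\la_m(\mu)=\int\varphi\,d\mu$ for measures on $\La$.
\medskip

\paragraph{\bf Liao's selecting lemma.}
We refer to \cite[Proposition~3.7 and Lemma~3.8]{W2} and~\cite{W3}. The formulation with measures is the one used at the end of \cite[Section~1.2]{C3}.

\begin{thm}\label{t.liao}
Assume that $F$ is non-trivial and that $E^c$ is not uniformly contracted. Assume also that, for some $\theta_0>0$, every non-empty compact invariant subset of $\La$ carries an ergodic measure with $\la_m\le-\theta_0$. Then for every $\theta>0$, the set $\La$ meets the homoclinic class of a hyperbolic periodic orbit with $\la_m\in(-\theta,0)$.
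\end{thm}

\paragraph{\bf Hyperbolic times.}
We use a metric adapted to the splitting~\cite{G}. In particular there is $c>0$ such that $\|Df\,v\|\ge e^{\varphi(x)+c}\|v\|$ for $v\in F_x$. Fix $\ep\in(0,c)$. We say that $x\in\La$ is
\begin{itemize}
\item[--] \emph{$s$-hyperbolic} if $\sum_{i=0}^{n-1}\varphi(f^ix)\le-\ep n$ for all $n\ge1$,
\item[--] \emph{$u$-hyperbolic} if $\sum_{i=1}^{n}\varphi(f^{-i}x)\ge-\ep n$ for all $n\ge1$.
\end{itemize}
In the second case $\prod_{i=0}^{n-1}\|Df^{-1}|_{F(f^{-i}x)}\|\le e^{-(c-\ep)n}$. By the stable manifold theorem at hyperbolic times \cite[Section~8]{ABC}, the stable set of an $s$-hyperbolic point contains a disk of uniform size tangent to $E^s\oplus E^c$. Similarly the unstable set of a $u$-hyperbolic point contains a disk of uniform size tangent to $F$. Two such disks meet when their centers are close.

\begin{lemma}\label{l.slide}
Let $y_n\in\La$ be chain-recurrent points converging to an $s$-hyperbolic point $x$. Assume that $\liminf_{l\to\infty}\frac1l\sum_{i=1}^l\varphi(f^{-i}y_n)>-\ep$ for each $n$. Then there is an $s$-hyperbolic point $z$ in the class of $x$ whose stable set meets the unstable set of some iterate of $y_n$, for infinitely many $n$.
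\end{lemma}
\begin{proof}
The sums $\sum_{i=1}^l(\varphi+\ep)(f^{-i}y_n)$, $l\ge0$, tend to $+\infty$, so they attain their minimum at some $l_n$. Put $z_n=f^{-l_n}(y_n)$. Comparison with $l>l_n$ shows that $z_n$ is $u$-hyperbolic. Comparison with $l<l_n$ gives $\sum_{i=0}^{j-1}(\varphi+\ep)(f^iz_n)\le0$ for $j\le l_n$. Along a subsequence, $z_n$ converges to a point $z$ in the class of $x$, and $l_n$ tends to infinity or is constant. In the first case $z$ is $s$-hyperbolic. In the second case it is too, because $f^{l_n}(z)=x$. For large $n$ the disks at $z_n$ and $z$ meet.
\end{proof}

\paragraph{\bf Local manifolds.}
By~\cite{HPS} there are $C^1$ arcs $W^c(x)$, $x\in\La$, tangent to $E^c$ at $x$ and depending continuously on $x$, such that $f(W^c_r(x))\subset W^c(f(x))$ for all $x$ and all small $r$. Here $W^c_r(x)$ is the closed subarc made of two \emph{halves} of length $r$ issuing from $x$.

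Let $K\subset\La$ be a compact invariant set over which $F$ is uniformly expanded. Take small neighborhoods $U^+$ of $\La$ and $U^-\subset U^+$ of $K$. Let $\La^+$ be the set of points whose forward orbit stays in $U^+$, and $K^-$ the set of points whose backward orbit stays in $U^-$. The strong stable manifold theorem~\cite{HPS} gives a disk $W^{ss}(x)$ in the stable set of each $x\in\La^+$ and a disk $W^{uu}(x)$ in the unstable set of each $x\in K^-$. These disks are centered at $x$, have uniform size and vary continuously with $x$. Their tangent spaces are as close as we wish to $E^s$, respectively $F$, if the neighborhoods and the size are small.

\begin{lemma}\label{l.cross}
If $U^\pm$ are small, there are $r_0>0$ and $A\ge1$ with the following property. Let $\Gamma\subset U^-$ be a subarc of some $W^c_{r_0}(x')$, let $z\in\Gamma$, and let $x$ satisfy $d(x,z)\le r_0$. Assume that $\Gamma$ extends by at least $A\,d(x,z)$ on each side of $z$.
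\begin{itemize}
\item[(i)] If $\Gamma\subset\La^+$ and $x\in K^-$, then $W^{uu}(x)$ meets $W^{ss}(t)$ for some $t\in\Gamma$.
\item[(ii)] If $\Gamma\subset K^-$ and $x\in\La^+$, then $W^{ss}(x)$ meets $W^{uu}(t)$ for some $t\in\Gamma$.
\end{itemize}
In both cases there is an intersection point within $A\,d(x,z)$ of $z$.
\end{lemma}
\begin{proof}
We prove (i), the other case being symmetric. Take a chart centered at $z$ whose factors $\RR^{m-1}\times\RR\times\RR^{d-m}$ are the three bundles at a nearby point of $K$, and use the maximum of the three norms. These charts can be chosen uniformly bi-Lipschitz. If $U^\pm$, the disks and $r_0$ are small, then $\Gamma$, $W^{ss}(\Gamma(t))$ and $W^{uu}(x)$ are parametrized by
$$\Gamma(t)=(0,t,0)+g(t),\qquad \Gamma(t)+(a,0,0)+G(t,a),\qquad x-(0,0,b)+H(b),$$
where $g,G,H$ are continuous and bounded by $|t|/6$, $|a|/6$, $|b|/6$ respectively. Intersections correspond to fixed points of
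$$(a,t,b)\mapsto x+H(b)-g(t)-G(t,a).$$
For $A$ large and $r_0$ small, this map is defined on the closed ball of radius $2\|x\|$, and it sends this ball into itself. Brouwer's theorem concludes.
\end{proof}

\section{Theorem \ref{t.key} implies Theorem \ref{t.classes}}\label{s.implies}

We assume that Theorems~\ref{t.key} and~\ref{t.generic} hold for $f$ and $f^{-1}$. An aperiodic class satisfies the second conclusion of Theorem~\ref{t.key}, which is what we want. Sinks and sources are hyperbolic. Let $\C$ be any other homoclinic class. Its periodic orbits have no zero exponent, so it satisfies the first conclusion, both for $f$ and for $f^{-1}$.

Let $m$ be as in Theorem~\ref{t.key}, and let $m'$ be the largest integer such that $\la_{m'}(\mu)\le0$ for some ergodic $\mu$ on $\C$. The smallest and largest indices $i,i'$ in $\C$ satisfy $m-1\le i\le i'\le m'$. For $i\le j\le i'$, the periodic points of index $j$ are dense in $\C$ by Theorem~\ref{t.generic}(b),(d). By Theorem~\ref{t.wen}, the class then has a dominated splitting $E\oplus F$ with $\dim E=j$.

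Suppose that $i>m-1$. For every $\theta<\kappa$, Theorem~\ref{t.key} gives $O\subset\C$ with $\la_m(O)\in(-\theta,0)$. By Theorem~\ref{t.wen} we have $\la_{m+1}(O)>0$, so $i=m$. Shadowing longer and longer pieces of a transverse homoclinic orbit of $O$, we see that each point of $\C=H(O)$ is a limit of periodic points whose measures tend to $\mu_O$. By Lemma~\ref{l.continuity} these eventually satisfy $|\la_m|\le\delta$. So Theorem~\ref{t.wen} also gives a dominated splitting of $\C$ with $\dim E=m-1$. In the same way, if $i'<m'$, then $i'=m'-1$, there are periodic orbits in $\C$ with $\la_{m'}$ arbitrarily close to $0$, and there is a dominated splitting with $\dim E=m'$.

We have obtained a dominated splitting for every dimension from $m-1$ to $m'$. Together they give $T_\C M=E^s\oplus E^c_1\oplus\dots\oplus E^c_k\oplus E^u$, with $\dim E^s=m-1$ and $k=m'-m+1$. By the choice of $m$ and $m'$, the bundle $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. The claims on the indices have been proved. The claim on the exponents follows from Theorem~\ref{t.generic}(d) for $\la_j$ with $i<j\le i'$, and from the previous paragraph for the other $j\in[m,m']$. \qed

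\section{Proof of Theorem \ref{t.key}}\label{s.key}

\subsection{Generic assumption}
We assume that $f\notin\HT$ satisfies Theorem~\ref{t.generic} and the following statement, proved in Section~\ref{s.closing}.

\begin{prop}\label{p.closing}
Let $f$ be generic in $\diff^1(M)$ and let $y\in\cR(f)$ be such that $\alpha(y)$ contains no periodic point. Then $y$ is a limit of periodic points whose measures converge to a measure supported on $\alpha(y)$.
\end{prop}

We suppose that both conclusions of Theorem~\ref{t.key} fail for $\C$. In particular there is $\theta\in(0,\kappa)$ such that
\begin{equation}\tag{$*$}\label{e.star}
\la_m(O)\le-\theta\quad\text{for every periodic orbit }O\subset\C.
\end{equation}

\subsection{Measures on the class}

\begin{lemma}\label{l.gap}
Every ergodic measure $\mu$ on $\C$ satisfies $\la_m(\mu)=0$ or $\la_m(\mu)\le-\theta$.
\end{lemma}
\begin{proof}
By the choice of $m$, the first $m-1$ exponents are negative. If $\la_m(\mu)>0$, Proposition~\ref{p.measure} gives a periodic orbit of index $m-1$ in $\C$. If $\la_m(\mu)\in(-\theta,0)$, the same proposition shows that no exponent vanishes and gives orbits $O_n\subset\C$ with $\mu_{O_n}\to\mu$. Then $\la_m(O_n)\to\la_m(\mu)$ by Lemma~\ref{l.continuity}. Both cases contradict~\eqref{e.star}.
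\end{proof}

Let $Z$ be the set of points of $\C$ that are limits of periodic points of $f$ with $|\la_m|\le\delta$. It is compact and invariant. By the choice of $m$ and Lemma~\ref{l.gap}, some ergodic measure $\mu_0$ on $\C$ has $\la_m(\mu_0)=0$. Its support lies in $Z$, by Theorem~\ref{t.generic}(c) and Lemma~\ref{l.continuity}.

Theorem~\ref{t.wen} gives a dominated splitting $E^s\oplus E^c\oplus F$ over $Z$ with $\dim E^s=m-1$ and $\dim E^c=1$. By the choice of $m$, the bundle $E^s$ is uniformly contracted. Fix an open neighborhood $U_Z$ of $Z$ such that this structure extends to the maximal invariant set $\La$ of $\overline{U_Z}$. We apply Section~\ref{ss.central} to $\La$, with $\ep<\theta$, and put
$$X=\{x\in\La\cap\C:\ x\text{ is $s$-hyperbolic}\}.$$
This set is compact.

\subsection{Neutral sets}
A non-empty compact invariant set $K\subset\C$ is \emph{neutral} if $\la_m(\mu)=0$ for all ergodic measures $\mu$ on $K$. Such a set has no periodic point. If it lies in $\La$, then $F$ is uniformly expanded over it, by domination.

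\begin{lemma}\label{l.neutral}
\begin{itemize}
\item[(i)] A non-empty compact invariant set $K\subset\La\cap\C$ is neutral if and only if it is disjoint from $X$.
\item[(ii)] For $z\in X$, the set $\omega(z)$ meets $X$.
\item[(iii)] $Z$ contains a neutral set.
\end{itemize}
\end{lemma}
\begin{proof}
If $K$ is not neutral, it carries an ergodic measure with $\int\varphi\le-\theta<-\ep$. For a typical point $x$, the sums $\sum_{i=0}^{n-1}(\varphi+\ep)(f^ix)$ tend to $-\infty$. If $n\ge0$ maximizes them, then $f^n(x)\in X$. Conversely, if $z\in X$, the limits of its empirical measures satisfy $\int\varphi\le-\ep$, so $\omega(z)$ is not neutral. This proves (i) and (ii).

If (iii) fails, every non-empty compact invariant subset of $Z$ carries an ergodic measure with $\la_m\le-\theta$. Since $\C$ is not a sink, this forces $m<d$. Because of $\mu_0$, the bundle $E^c$ is not uniformly contracted over $Z$. Theorem~\ref{t.liao}, applied to $Z$, then contradicts~\eqref{e.star}.
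\end{proof}

\begin{lemma}\label{l.weak}
Let $y\in\C$ be such that $\alpha(y)$ is neutral. Then $y\in Z$. If moreover $\omega(y)$ meets $X$, then $y$ is a limit of periodic points $q\in\La\cap\chs$ with $\la_m(q)>-\theta$.
\end{lemma}
\begin{proof}
Proposition~\ref{p.closing} and Lemma~\ref{l.continuity} give periodic points $q_n\to y$ with $\la_m(q_n)\to0$. Every accumulation point of their orbits lies in $\C$, hence in $Z$. So $y\in Z$, and $q_n\in\La$ for large $n$. If $x\in\omega(y)\cap X$, then suitable iterates of the $q_n$ converge to $x$. By Lemma~\ref{l.slide} and~\eqref{e.chain}, infinitely many $q_n$ belong to $\chs$.
\end{proof}

\subsection{An orbit with neutral past and contracting future}

\begin{lemma}\label{l.w}
There is a point $w\in Z$ such that $\alpha(w)$ is neutral and $w$ lies in the stable set of a point of $X$.
\end{lemma}
\begin{proof}
Consider the compact set $Y=X\cup(\C\setminus U_Z)$. If it were empty, $\C$ would be a neutral subset of $\La$ and the second conclusion of Theorem~\ref{t.key} would hold. So $Y\ne\emptyset$. Let $K_0\subset Z$ be a neutral set; it is disjoint from $Y$. Take $r>0$ smaller than $d(K_0,Y)$ and than $d(Z,\C\setminus U_Z)$, and let $Y_r$ be the open $r$-neighborhood of $Y$.

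For each $j\ge1$, take a $1/j$-pseudo-orbit in $\C$ from $K_0$ to $Y$ and stop it when it first enters $Y_r$. Since $K_0$ is invariant, the lengths tend to infinity. Let $y\in\C$ be an accumulation point of the endpoints. Then $d(y,Y)\le r$ and $f^{-i}(y)\notin Y_r$ for all $i\ge1$. So $\alpha(y)$ is contained in $U_Z$ and disjoint from $X$, hence it is neutral. Lemma~\ref{l.weak} gives $y\in Z$. Thus $y$ is not within $r$ of $\C\setminus U_Z$, and $d(y,X)\le r$.

Letting $r\to0$, we get points $y_n\in Z$ with neutral $\alpha$-limit sets which converge to a point of $X$. Lemma~\ref{l.slide} gives a point $w$ in the unstable set of an iterate of some $y_n$ and in the stable set of a point of $X$. Then $w\in\C$ and $\alpha(w)=\alpha(y_n)$ is neutral, so $w\in Z$ by Lemma~\ref{l.weak}.
\end{proof}

\subsection{End of the proof}
Lemma~\ref{l.weak} puts weak periodic orbits in the chain-stable set of $\C$. The next statement, proved in Section~\ref{s.arcs}, puts them in its chain-unstable set.

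\begin{prop}\label{p.arcs}
Let $w$ be as in Lemma~\ref{l.w} and let $U$ be a neighborhood of $\alpha(w)$. Then one of the following holds.
\begin{enumerate}
\item $\C\cap U$ contains a periodic orbit.
\item There is $y\in\C$ with $\alpha(y)\subset U$ and $\omega(y)=\omega(w)$, such that every periodic point of $\La$ close enough to $y$ belongs to $\chu$.
\end{enumerate}
\end{prop}

Choose $U\subset U_Z$ disjoint from $X$. By Lemma~\ref{l.neutral}(i), every non-empty compact invariant subset of $\C\cap U$ is neutral. This excludes the first case. In the second case it shows that $\alpha(y)$ is neutral, while $\omega(y)=\omega(w)$ meets $X$ by Lemma~\ref{l.neutral}(ii). Lemma~\ref{l.weak} then gives a periodic point $q\in\chs\cap\chu=\C$ with $\la_m(q)>-\theta$. This contradicts~\eqref{e.star} and proves Theorem~\ref{t.key}. \qed

\section{The perturbation: proof of Proposition \ref{p.closing}}\label{s.closing}

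For open sets $U,V$ and $\eta>0$, let $\cO(U,V,\eta)$ be the open set of diffeomorphisms having a hyperbolic periodic orbit which meets $V$ and has more than a proportion $1-\eta$ of its points in $U$. Let $U,V$ range over a countable basis closed under finite unions, and $\eta$ over the positive rationals. A generic $f$ has only hyperbolic periodic orbits and lies on the boundary of none of these sets.

Put $K=\alpha(y)$, and fix $U\supset K$, $V\ni y$, $\eta$ and an open neighborhood $\cU$ of $f$. It is enough to find $g\in\cU$ for which $y$ is periodic and spends more than a proportion $1-\eta$ of its period in $U$. Indeed, a further small perturbation makes this orbit hyperbolic. So $f$ lies in the closure of $\cO(U,V,\eta)$, hence in this set, and we conclude by shrinking $U$, $V$ and $\eta$.

Let $L$ be given by Theorem~\ref{t.connecting}. The point $y$ is not periodic. Put $p=f^{-1}(y)$ and $q=f^{-2}(y)$. These two points will stay outside the perturbation domains, so an orbit segment from $p$ to $q$ makes $y$ periodic.

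If $y\in K$, the backward orbit of $q$ lies in $K$ and returns to $B_y$. One application of Theorem~\ref{t.connecting} gives a periodic orbit through $y$ contained in $K\cup T_y\subset U$. From now on $y\notin K$.
\medskip

\paragraph{\bf The entry point.}
Choose an open set $U'\supset K$ whose closure lies in $U$ and avoids $y,f(y),\dots,f^L(y)$. There are countably many periodic points, so we may require that none lies on $\partial U'$. Fix $b\in K$. By Theorem~\ref{t.generic}(b), which holds generically in $\diff^1(M)$, there are orbit segments $\sigma_n$ whose first points tend to $y$ and whose last points $b_n$ tend to $b$. Let $a_n$ be the first point from which $\sigma_n$ stays in $U'$. We may assume that $a_n\to a$.

Since $f^{-1}(a)\notin U'$, we have $a\notin K$. So the time from $a_n$ to $b_n$ tends to infinity, and the forward orbit of $a$ stays in $\overline{U'}$. The point $a$ is not periodic, for otherwise $f^{-1}(a)\in\partial U'$. Its forward orbit does not contain $y$, so it avoids the compact set
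$$P=K\cup\{f^{-i}(y):i\ge1\}.$$
We can therefore fix $T_y$ disjoint from $\overline{U'}\cup P$, and then $T_a\subset U$ disjoint from $T_y\cup P$.
\medskip

\paragraph{\bf The perturbation at $y$.}
For large $n$, the first part of $\sigma_n$ goes from $B_y$ to $a_n\in B_a$. Since $f(p)\in B_y$, a modification in $T_y$ creates an orbit segment $S$ from $p$ to $B_a$. Let $n_0$ be the number of points of $S\cup P$ outside $U$. It is finite, and it is now fixed.
\medskip

\paragraph{\bf The perturbation at $a$.}
Take an integer $n_1>n_0/\eta+2$. The point $b$ is not periodic. Choose $T_b\subset U$ disjoint from $T_y\cup T_a$ and from $f^{-1}(y),\dots,f^{-n_1}(y)$. For large $n$, the last part of $\sigma_n$ goes from $B_a$ to $b_n\in B_b$. It lies in $U'$, so the first perturbation has not affected it. A modification in $T_a$ creates an orbit segment from $p$ to $B_b$, contained in $S\cup U$.
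\medskip

\paragraph{\bf The perturbation at $b$.}
The backward orbit of $q$ is still unchanged, and it visits $B_b$. A modification in $T_b$ creates an orbit segment from $p$ to $q$. We obtain $g\in\cU$ for which $y$ is periodic, with orbit in $S\cup P\cup U$. This orbit has at most $n_0$ points outside $U$, and it contains the $n_1$ points $f^{-1}(y),\dots,f^{-n_1}(y)$. The proportion of its points outside $U$ is thus less than $\eta$. \qed

\section{Central arcs: proof of Proposition \ref{p.arcs}}\label{s.arcs}

Put $K=\alpha(w)$. The bundle $F$ is uniformly expanded over $K$, so Lemma~\ref{l.cross} provides $U^\pm$, $r_0$ and $A$. We may assume that $U$ is compact and contained in $U^-\cap U_Z$. After replacing $w$ by a backward iterate, all the points $w_n=f^{-n}(w)$, $n\ge0$, lie in the interior of $U$. Choose a small $\rho\le r_0$ such that:
\begin{itemize}
\item[--] the closed $2\rho$-neighborhood of $K\cup\{w_n:n\ge0\}$ is contained in $U$;
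\item[--] $W^c_\rho(w)$ is contained in $\La^+$ and in the stable set of $w$.
\end{itemize}
To justify the second item, recall that $w$ is forward asymptotic to a point of $X$. Hence $\sum_{i=0}^{n-1}\varphi(f^iw)\le D-\ep n/2$ for some $D\geq 0$ and all $n$. For $\rho_0$ small, the derivative of $f$ along any $W^c_{\rho_0}(x)$ is at most $e^{\varphi(x)+\ep/4}$. If $\rho\le e^{-D}\rho_0$, induction shows that the $n$-th image of each half of $W^c_\rho(w)$ has length at most $\rho_0e^{-\ep n/4}$.
\medskip

\paragraph{\bf The arcs $\gamma_n$.}
Define
$$\gamma_0=W^c_\rho(w),\qquad\gamma_{n+1}=W^c_\rho(w_{n+1})\cap f^{-1}(\gamma_n).$$
By local invariance, $\gamma_n$ is an arc with $w_n$ in its interior. It is contained in $U\cap\La^+$ and in the stable set of $w_n$, hence in $\chs$. Let $\ell_n>0$ be the length of the shorter of its two halves.

\begin{claim}
Assume that $\C\cap U$ contains no periodic orbit. Then there are $r\in(0,\rho]$, points $x_j\in\La$, halves $I_j$ of $W^c_r(x_j)$ and integers $t_j\ge0$ such that:
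\begin{itemize}
\item[(a)] $f^{-i}(I_j)\subset U$ for $0\le i\le t_j$;
\item[(b)] the length of $f^{-t_j}(I_j)$ and its distance to $\C$ tend to $0$;
\item[(c)] $I_j$ converges to an arc $I$ which is a $C^1$-limit of subarcs of the $\gamma_n$.
\end{itemize}
\end{claim}

\begin{proof}
\emph{Case 1: $\inf\ell_n=0$.}
An endpoint of $\gamma_{n+1}$ either is an endpoint of $W^c_\rho(w_{n+1})$ or is mapped to an endpoint of $\gamma_n$. So for each half $J$ of $\gamma_n$ there is $t\in[0,n]$ such that $f^t(J)$ is a half of $\gamma_{n-t}$ of length $\rho$. Apply this to a sequence of halves whose lengths tend to $0$, and extract a convergent subsequence of the images. This proves the claim with $r=\rho$.
\smallskip

\emph{Case 2: $\ell=\inf\ell_n>0$.}
Put $r=\ell/(2A)$. Theorem~\ref{t.generic}(c), applied to an ergodic measure on $K$, gives periodic points $p_j$ whose orbits converge to a subset of $K$. We may assume that these orbits lie in the $r$-neighborhood of $K$, hence in $\La$. Let $\eta_j=d(p_j,K)>0$ and $\Gamma_j=W^c_{A\eta_j}(p_j)$. We may also assume that $A\eta_j<r$.

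Suppose that for some $j$ we have
\begin{equation}\label{e.small}
f^i(\Gamma_j)\subset W^c_r(f^ip_j)\quad\text{for all }i\ge0.
\end{equation}
These iterates lie in $U$, so $\Gamma_j\subset\La^+$. By Lemma~\ref{l.cross}(i), the disk $W^{uu}$ of a point of $K$ meets $W^{ss}(t)$ for some $t\in\Gamma_j$. Hence $\omega(t)\subset\chu$ by~\eqref{e.chain}. Let $\tau$ be the period of $p_j$. The closure of $\bigcup_{n\ge0}f^{n\tau}(\Gamma_j)$ is a subarc of $W^c_r(p_j)$, which $f^\tau$ maps injectively into itself. Therefore $\omega(t)$ is the orbit of a periodic point $p\in W^c_r(p_j)$, and this orbit lies in $U$. Since $d(p,K)<2r$ and $K=\alpha(w)$, there is $n$ with $d(p,w_n)<2r=\ell/A$. By Lemma~\ref{l.cross}(i) again, $W^{uu}(p)$ meets the disk $W^{ss}$ of a point of $\gamma_n$, so $p\in\chs$. Thus the orbit of $p$ lies in $\C\cap U$, contrary to our assumption.

So for each $j$, the inclusion in~\eqref{e.small} fails at a first time $t_j$. Then $f^{t_j}(\Gamma_j)$ contains a half $I_j$ of $W^c_r(x_j)$, where $x_j=f^{t_j}(p_j)$. Properties (a) and (b) hold. Along a subsequence, $I_j$ converges to a half $I$ of $W^c_r(x)$ with $x\in K$. The point $x$ is a limit of points $w_n$, and $W^c_r(w_n)\subset\gamma_n$. This gives (c).
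\end{proof}

\paragraph{\bf The capturing arc.}
Assume that the first conclusion of the proposition fails, and let $I$ be given by the claim. By (b) we have $t_j\to\infty$. By (a), all backward iterates of $I$ then lie in $U$, so $I\subset K^-$. By (b) again, each point of $I$ is a limit of endpoints of orbit segments that start closer and closer to $\C$. Hence $I\subset\chu$.

Let $z$ be the midpoint of $I$ and let $V$ be the open ball of radius $r/(2A)$ around $z$. If $q\in\La\cap V$ is periodic, Lemma~\ref{l.cross}(ii) shows that $W^{ss}(q)$ meets $W^{uu}(t)$ for some $t\in I$. So $q\in\chu$ by~\eqref{e.chain}.

It remains to find $y$ in $V$. By (c), we can apply Lemma~\ref{l.cross}(i) to the point $z\in K^-$ and to a subarc of some $\gamma_n$ very close to $I$, with its midpoint as base point. We obtain $y\in V\cap W^{uu}(z)\cap W^{ss}(t)$ for some $t\in\gamma_n$. Then $\alpha(y)=\alpha(z)\subset U\cap\chu$ and $\omega(y)=\omega(w)\subset\C$. So $y\in\C$, and the second conclusion holds. \qed

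\end{document}
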